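\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{principle}[theorem]{Principle}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ct}{\mathbin{\raisebox{0.5ex}{$\centerdot$}}}
\newcommand{\defeq}{:\equiv}
\newcommand{\glue}{\mathsf{glue}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\apd}{\mathsf{apd}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Cases}{\mathsf{Cases}}
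\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\quot}{A \! \sslash \! {\scriptstyle \sim}}

\title[Path Spaces of Coequalizers via Constant Motives]{Path Spaces of Coequalizers \\ via Constant Motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In homotopy type theory, the equality types of a coequalizer satisfy an induction principle due to Kraus and von Raumer.
Much of the effort in proving it goes into its computation rules.

We give a short proof in which these rules hold by reflexivity.
The observation is that every motive of the principle, including its family of equivalences, is equal to a constant motive, for which a constant function is a solution.
The argument starts from the eliminator of the coequalizer and needs no wild categories, total spaces, flattening lemma, or truncation assumptions.

The same reduction yields a judgmental first computation rule, uniqueness, initiality, and the principle for pushouts.
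\end{abstract}

\maketitle

\section{Introduction, Background, and Overview}

\subsection{Equality in Higher Inductive Types}

Homotopy type theory~\cite{hott-book} reads a type as a space and an equality type $x = y$ as a space of paths.
A higher inductive type is specified by generating points and generating paths, but its eliminator does not directly tell us what its path spaces are.
Even for the circle, finding this out takes an argument~\cite{licata-shulman}.
Kraus and von Raumer~\cite{kvr} gave an answer for all coequalizers at once.
The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Coequalizers and their Path Spaces}

Fix a type $A : \UU$ and a family ${\sim} : A \to A \to \UU$, with no further conditions on either.

\begin{definition}[coequalizer]
The higher inductive type $\quot$ has the constructors
\[
 [-] : A \to \quot
 \qquad\text{and}\qquad
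 \glue : \Pi\{b,c : A\}.\, (b \sim c) \to [b] = [c].
\]
\end{definition}

\begin{principle}[coequalizer induction] \label{principle:elim}
For a type family $F$ over $\quot$, let
\[
 \Cases(F) \defeq \Sigma\big(h : \Pi(b:A).F([b])\big).\; \Pi\{b,c:A\},(s : b \sim c).\; h(b) =_{\glue(s)} h(c).
\]
There is a function $\elim : \Cases(F) \to \Pi(x : \quot).F(x)$ with the computation rules
\[
 \elim(h,k)([b]) \equiv h(b)
 \qquad\text{and}\qquad
 \apd_{\elim(h,k)}(\glue(s)) = k(s).
\]
\end{principle}

We also fix $a_0 : A$ and write $x_0 \defeq [a_0]$.
The result that we want to prove is the following.

\begin{theorem}[{Kraus and von Raumer~\cite[Theorem~3]{kvr}}] \label{thm:main}
For all
\begin{align}
 & P : \Pi\{b : A\}.\, (x_0 = [b]) \to \UU, \label{eq:P} \\
 & e : \Pi\{b,c : A\},(q : x_0 = [b]),(s : b \sim c).\; P(q) \simeq P(q \ct \glue(s)), \label{eq:e}
\end{align}
and all $r : P(\refl_{x_0})$, there is a function
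\begin{equation} \label{eq:ind}
 \ind_{r,e} : \Pi\{b : A\},(q : x_0 = [b]).\, P(q)
\end{equation}
which satisfies, for all $q$ and $s$, the $\beta$-rules
\begin{align}
 & \ind_{r,e}(\refl_{x_0}) = r, \label{eq:beta1} \\
 & \ind_{r,e}(q \ct \glue(s)) = e(q,s,\ind_{r,e}(q)). \label{eq:beta2}
\end{align}
\end{theorem}

We call a pair $(P,e)$ as in \eqref{eq:P} and \eqref{eq:e} a \emph{motive}.

\subsection{Motivation for the New Proof} \label{sec:motivation}

The original proof begins with a non-dependent statement.
It introduces two wild categories, compares their objects and then their morphisms, and carries an initial object from one to the other.
A total space construction produces $\ind_{r,e}$, and the $\beta$-rules are extracted from an equality between morphisms.
Kraus and von Raumer also report a variant by Sojakova which drops the categorical language but takes analogous steps~\cite[Section~6]{kvr}; we know it only from their description.

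The most recent treatment that we are aware of is by \v{S}t\v{e}pan\v{c}\'{\i}k~\cite[Section~4]{stepancik}, as part of a formalization of W\"arn's zigzag construction~\cite{warn}.
It builds on Rijke's account of descent~\cite[Chapter~2]{rijke} and expresses the theorem, for pushouts, by saying that the path spaces form an \emph{identity system of descent data}.
The ingredients are the descent theorem, the flattening lemma, and a correspondence between sections of a family and sections of its descent data.

These proofs have two stages.
The first translates type families.
The second translates maps or sections over those families, and for this one has to know what the first stage did to the given equivalences.
Both stages are present even in the most direct approach, where one extends $P$ to arbitrary endpoints $x : \quot$ and defines $\ind_{r,e}$ by path induction.
Rule \eqref{eq:beta1} is then immediate, but it remains to work out how the extended family and its section behave along $\glue(s)$, and to compare the result with $e$.

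Our proof has no second stage.
We use the extension only to see that \emph{a motive is determined by the type $P(\refl_{x_0})$}.
It follows that every motive is equal to one in which $P$ is constant and $e$ is the identity.
For such a motive we can take $\ind_{r,e}(q) \defeq r$, and both $\beta$-rules become $r = r$.

\subsection{Contents and Contributions}

The theorems on path spaces are those of Kraus and von Raumer; what we contribute is the reduction to constant motives.
\begin{itemize}
 \item Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. It needs one lemma.
 \item Section~\ref{sec:refinements} uses the same reduction to make \eqref{eq:beta1} judgmental and to prove uniqueness and initiality.
 \item Section~\ref{sec:pushouts} treats pushouts.
\end{itemize}

\subsection{Setting and Conventions}

As in~\cite{kvr}, the type theory is that of the book~\cite{hott-book}.
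In particular, we have function extensionality, $\UU$ is univalent, and Principle~\ref{principle:elim} applies to families in the next universe as well.
We write $u =_p v$ for $\mathsf{transport}(p,u) = v$, and arguments in braces are implicit.
We use freely that a family of equivalences induces equivalences of $\Pi$-types and of $\Sigma$-types, the latter leaving the first component unchanged.

A map $\varphi$ is \emph{left-cancellable} if there is a function $(\varphi(u) = \varphi(v)) \to (u = v)$ for all $u$ and $v$; nothing more is required of this function.
Such maps are closed under composition, and they include all maps with a left inverse, hence all equivalences.

No result of~\cite{kvr} is assumed.
The proofs below have not been checked in a proof assistant.

\section{The Main Theorem: Every Motive is Constant} \label{sec:main}

We first consider functions on paths with values in an arbitrary type, and then take this type to be the universe.

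\subsection{Invariant Maps}

\begin{definition}[invariant map]
For a type $T$, in $\UU$ or in the next universe, $\Inv(T)$ is the type of pairs $(h,\gamma)$ with
\begin{align*}
 & h : \Pi\{b : A\}.\, (x_0 = [b]) \to T, \\
 & \gamma : \Pi\{b,c : A\},(q : x_0 = [b]),(s : b \sim c).\; h(q) = h(q \ct \glue(s)).
\end{align*}
We define $\ev : \Inv(T) \to T$ by $\ev(h,\gamma) \defeq h(\refl_{x_0})$.
\end{definition}

\begin{lemma}[invariant maps are determined at $\refl$] \label{lem:key}
The map $\ev$ is left-cancellable.
\end{lemma}

\begin{proof}
Let $F(x) \defeq \big((x_0 = x) \to T\big)$.
For $p : x = y$, $u : F(x)$ and $v : F(y)$, we have
\begin{equation} \label{eq:pathover}
 \big(\Pi(q : x_0 = x).\; u(q) = v(q \ct p)\big) \;\simeq\; (u =_p v).
\end{equation}
Indeed, by path induction we may take $p \equiv \refl$, and then \eqref{eq:pathover} follows from $q \ct \refl = q$ and function extensionality.
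Now consider the maps
\begin{equation} \label{eq:chain}
 \Inv(T) \xrightarrow{\;\simeq\;} \Cases(F) \xrightarrow{\;\elim\;} \big(\Pi(x : \quot).F(x)\big) \xrightarrow{\;g \,\mapsto\, g(x_0,\refl)\;} T.
\end{equation}
Each of them is left-cancellable:
\begin{itemize}
 \item The first keeps $h$, swaps the arguments $q$ and $s$ of $\gamma$, and applies \eqref{eq:pathover} with $p \defeq \glue(s)$. It is an equivalence.
 \item The second has the left inverse $g \mapsto \big(g \circ [-],\, \lambda s.\, \apd_g(\glue(s))\big)$, by its computation rules and function extensionality.
 \item For the third, two functions that agree at $(x_0,\refl)$ agree at every $(x,q)$ by based path induction, and so they are equal.
\end{itemize}
The composite sends $(h,\gamma)$ to $h(\refl_{x_0})$, so it is $\ev$.
\end{proof}

\subsection{Proof of the Induction Principle}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
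By univalence, the type of motives is equivalent to $\Inv(\UU)$, via a map that leaves $P$ unchanged.
Lemma~\ref{lem:key} thus shows that two motives are equal as soon as their values at $\refl_{x_0}$ are.
For $R : \UU$, define the \emph{constant motive} $\const(R) \defeq (\lambda q.\, R,\; \lambda q\, s.\, \id_R)$.
Its value at $\refl_{x_0}$ is $R$, so every motive satisfies
\begin{equation} \label{eq:constant}
 (P,e) = \const\big(P(\refl_{x_0})\big).
\end{equation}

Let $\Sol(P,e,r)$ be the type of triples consisting of a function \eqref{eq:ind} and proofs of \eqref{eq:beta1} and \eqref{eq:beta2}.
We have to inhabit
\[
 S(P,e) \defeq \Pi\big(r : P(\refl_{x_0})\big).\, \Sol(P,e,r).
\]
Since $S$ is a family over the type of motives, transport along the inverse of \eqref{eq:constant} reduces this to inhabiting $S(\const(R))$ for $R : \UU$.
Given $r : R$, take the function $\lambda q.\, r$.
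Both $\beta$-rules now read $r = r$, and $\refl_r$ proves them.
\end{proof}

\begin{remark}
Equation \eqref{eq:constant} has content even if $P$ is constant to begin with.
On the circle, let $P(q)$ be the type of booleans and let $e$ be negation.
Then \eqref{eq:constant} provides, for each loop $q$, an automorphism of the booleans which changes whenever $q$ is extended by the generating loop.
In other words, it records the parity of the winding number.
We never have to look at this information, because $r$ and both $\beta$-rules are part of the family $S$ and are transported together.
\end{remark}

\section{Judgmental Computation, Uniqueness, and Initiality} \label{sec:refinements}

By \eqref{eq:constant}, any statement about motives that can be expressed as a type only needs to be proved for constant motives.
This also gives the other forms of the result in~\cite{kvr}.

\subsection{The First Computation Rule}

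The transport in the above proof need not compute.
To obtain the strengthening noted in~\cite[Remark~4]{kvr}, we define the function first and transport only the proof of the second rule.

\begin{theorem}[judgmental first $\beta$-rule]
The function in Theorem~\ref{thm:main} can be chosen such that $\ind_{r,e}(\refl_{x_0}) \equiv r$.
\end{theorem}

\begin{proof}
View a motive $m \equiv (P,e)$ as an element of $\Inv(\UU)$ and apply the first two maps of \eqref{eq:chain}.
This gives a family $\widehat m : \Pi(x : \quot).(x_0 = x) \to \UU$ with $\widehat m([b],q) \equiv P(q)$.
Put $R \defeq P(\refl_{x_0})$ and $m_0 \defeq \const(R)$.
Both $\widehat{m_0}$ and $\widehat m$ compute to $R$ at $(x_0,\refl)$, so based path induction defines
\[
 t_m : \Pi(x : \quot),(q : x_0 = x).\; \widehat{m_0}(x,q) \to \widehat m(x,q),
 \qquad
 t_m(x_0,\refl) \defeq \id_R.
\]
For $q : x_0 = [b]$, the type of $t_m([b],q)$ is $R \to P(q)$.
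We set $\ind_{r,e}(q) \defeq t_m([b],q)(r)$, which computes to $r$ at $\refl_{x_0}$.

The claim that this function satisfies \eqref{eq:beta2} for all $r$ is a type depending on $m$.
By \eqref{eq:constant}, we may therefore assume $m \equiv \const(R)$.
Then $m_0 \equiv m$, so each $t_m(x,q)$ is an endofunction, and it equals the identity by based path induction.
Since $e(q,s)$ is the identity too, both sides of \eqref{eq:beta2} are equal to $r$.
\end{proof}

\subsection{Uniqueness and Initiality}

For existence, we applied Lemma~\ref{lem:key} to the universe.
For uniqueness, we apply it once more, to the type $R$.

\begin{theorem}[uniqueness] \label{thm:unique}
The type $\Sol(P,e,r)$ is contractible for every motive $(P,e)$ and every $r : P(\refl_{x_0})$.
\end{theorem}

\begin{proof}
By \eqref{eq:constant}, it is enough to consider $\const(R)$ and an arbitrary $r : R$.
Inverting the equalities \eqref{eq:beta2} and reordering the components identifies $\Sol(\const(R),r)$ with the fiber of $\ev : \Inv(R) \to R$ over $r$.
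Define $\kappa : R \to \Inv(R)$ by $\kappa(z) \defeq (\lambda q.\, z,\; \lambda q\, s.\, \refl_z)$.
We have $\ev(\kappa(z)) \equiv z$.
In particular, $\kappa(\ev(i))$ and $i$ have the same image under $\ev$ for each $i : \Inv(R)$, so they are equal by Lemma~\ref{lem:key}.
Thus $\kappa$ is a two-sided inverse of $\ev$, and a map with such an inverse has contractible fibers~\cite[Section~4.2]{hott-book}.
\end{proof}

The initiality theorem, from which the original proof starts, is a special case.
We state it with the type of morphisms unfolded.

\begin{theorem}[{initiality~\cite[Theorem~7]{kvr}}]
Let $K : A \to \UU$, $r : K(a_0)$, and $d : \Pi\{b,c : A\}.(b \sim c) \to K(b) \simeq K(c)$.
The type of triples
\begin{align*}
 & f : \Pi(b : A).\, (x_0 = [b]) \to K(b), \\
 & \delta : f_{a_0}(\refl_{x_0}) = r, \\
 & \gamma : \Pi\{b,c : A\},(s : b \sim c).\; d(s) \circ f_b = f_c \circ (\lambda q.\, q \ct \glue(s))
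\end{align*}
is contractible.
\end{theorem}

\begin{proof}
For $q : x_0 = [b]$, put $P(q) \defeq K(b)$ and $e(q,s) \defeq d(s)$.
By function extensionality and inversion of paths, the type of $\gamma$ is equivalent to the type of proofs of \eqref{eq:beta2} for $f$.
Hence the type of triples is equivalent to $\Sol(P,e,r)$, and Theorem~\ref{thm:unique} applies.
\end{proof}

\section{Path Spaces of Pushouts} \label{sec:pushouts}

Let $f : L \to M$ and $g : L \to N$ be functions.
Their pushout $Y$ has constructors $\inl : M \to Y$, $\inr : N \to Y$, and $\glue(l) : \inl(f(l)) = \inr(g(l))$ for $l : L$.
For a family $F$ over $Y$, its eliminator takes
\[
 u : \Pi(m : M).F(\inl(m)), \quad
 v : \Pi(n : N).F(\inr(n)), \quad
 k : \Pi(l : L).\, u(f(l)) =_{\glue(l)} v(g(l))
\]
to a section of $F$, with computation rules as in Principle~\ref{principle:elim}.
Fix $n_0 : N$ and write $y_0 \defeq \inr(n_0)$.

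\begin{theorem}[{pushout version~\cite[Theorem~14]{kvr}}]
For all
\begin{align*}
 & P : \Pi\{m : M\}.\, (y_0 = \inl(m)) \to \UU, \\
 & Q : \Pi\{n : N\}.\, (y_0 = \inr(n)) \to \UU, \\
 & e : \Pi(l : L),(q : y_0 = \inl(f(l))).\; P(q) \simeq Q(q \ct \glue(l)),
\end{align*}
and all $r : Q(\refl_{y_0})$, there are sections $\ind^P$ of $P$ and $\ind^Q$ of $Q$ with
\[
 \ind^Q(\refl_{y_0}) = r
 \qquad\text{and}\qquad
 \ind^Q(q \ct \glue(l)) = e(l,q,\ind^P(q)).
\]
\end{theorem}

\begin{proof}
Let $F(y) \defeq \big((y_0 = y) \to \UU\big)$.
The proof of \eqref{eq:pathover} works in any pointed type.
Together with univalence, it identifies triples $(P,Q,e)$ with inputs of the eliminator for $F$, leaving $P$ and $Q$ unchanged.
The eliminator has a left inverse by its computation rules, and evaluation at $(y_0,\refl)$ is left-cancellable by based path induction.
Hence $(P,Q,e) \mapsto Q(\refl_{y_0})$ is left-cancellable, and
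\[
 (P,Q,e) = (\lambda q.\, R,\; \lambda q.\, R,\; \lambda l\, q.\, \id_R)
 \qquad\text{for } R \defeq Q(\refl_{y_0}).
\]
For the triple on the right and any $r : R$, let both sections be constantly $r$; the two rules then hold by reflexivity.
Transport gives the claim for $(P,Q,e)$.
\end{proof}

\section{Final Remarks}

Apart from function extensionality and elementary facts about paths and equivalences, the proof of Theorem~\ref{thm:main} consists of one use of coequalizer induction, two path inductions, one use of univalence, and one transport.
It never computes what the equivalence \eqref{eq:pathover} does: any equivalence of that type would serve.
This is why the second stage described in Section~\ref{sec:motivation} disappears.

The individual ingredients are known.
The equivalence \eqref{eq:pathover} is a form of the standard description of dependent paths between functions~\cite[Lemmas~2.9.6 and~2.11.2]{hott-book}.
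Extending a family over the coequalizer by univalence, so that path induction becomes available, underlies both the encode-decode method~\cite{licata-shulman} and the proof in~\cite{kvr}.
To our recollection, the Coq-HoTT library~\cite{coq-hott} extends families such as $P$ in this way under the name \emph{dependent descent}.
Proving a statement for all structures by checking it for a trivial one is the pattern of equivalence induction~\cite[Section~5.8]{hott-book}.

Geometrically, $\Inv(T)$ describes maps into $T$ from the coequalizer of the graph whose vertices are the paths $q : x_0 = [b]$ and whose edges lead from $q$ to $q \ct \glue(s)$.
The flattening lemma shows that this coequalizer is contractible, an idea that goes back to Shulman's calculation for the circle (see~\cite[Sections~6.12 and~8.1]{hott-book}).
In the terminology of Rijke, Shulman, and Spitters~\cite{rss}, Lemma~\ref{lem:key} amounts to saying that every type is \emph{null} for it.
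The step that we have not found elsewhere is to prove this directly, without forming the second coequalizer, and to apply it to the universe so that the motive and both $\beta$-rules become trivial at once.

\end{document}
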